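\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand*{\R}{\mathbb{R}}
\newcommand*{\st}{\,:\,}
\newcommand*{\card}[1]{\left\lvert #1 \right\rvert}
\newcommand*{\norm}[1]{\lVert #1 \rVert}
\newcommand*{\Vol}{\operatorname{Vol}}
\newcommand*{\deftobe}{\coloneqq}

\title[Strictly convex bodies and Hadwiger's $3^d$-bound]{Kissing numbers of strictly convex bodies\\and Hadwiger's $3^d$-bound}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
   We construct a smooth and strictly convex body in $\R^d$ that is touched
   by $3^{d-1}+2^{d-1}$ pairwise disjoint translates of itself, which
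   disproves a conjecture of Talata from 2005 and is optimal up to a factor
   of $3$. The construction lifts the extremal configuration of Minkowski's
   $3^d$-theorem into one additional dimension.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Hadwiger number}, or translative kissing number, of a convex body
$K \subseteq \R^d$ is the largest number $H(K)$ of translates of $K$ that
touch $K$ and have pairwise disjoint interiors. Asking the translates to be
pairwise disjoint gives the \emph{strict Hadwiger number} $H'(K) \leq H(K)$.
Hadwiger \cite{Had57} proved that $H(K) \leq 3^d-1$, and Groemer
\cite{Gro61} proved that only parallelepipeds attain this bound.

\begin{figure}[ht]
\begin{tikzpicture}[scale=1.3]
   \draw (-1,-1) rectangle (1,1);
   \foreach \x in {-1,0,1}
      \foreach \y in {-1,0,1}
         \fill (\x,\y) circle (1.4pt);
   \begin{scope}[xshift=3.6cm]
      \draw (1,0) -- (0.75,1) -- (-0.75,1) -- (-1,0) -- (-0.75,-1)
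         -- (0.75,-1) -- cycle;
      \draw[dotted] (-1,0) -- (1,0);
      \fill (0,0.333) circle (1.4pt);
      \fill (0.972,0.111) circle (1.4pt);
      \fill (-0.991,0.037) circle (1.4pt);
      \fill (0.75,-1) circle (1.4pt);
      \fill (-0.75,-1) circle (1.4pt);
   \end{scope}
\end{tikzpicture}
\caption{Two unit balls, with $3^2$ points at mutual distance $\geq 1$ and
with $3+2$ points at mutual distance $>1$}
\label{picture}
\end{figure}

The extremal configuration, shown on the left of Figure \ref{picture},
depends heavily on the flat faces of the cube. One therefore expects much
smaller numbers if $K$ is \emph{strictly convex}, that is, if its boundary
contains no segment. For lattice packings this is correct: by a theorem of
Minkowski \cite{Min10}, a strictly convex body then has at most $2^{d+1}-2$
neighbours. Without the lattice, Talata \cite{Tal05} found strictly convex
bodies whose Hadwiger numbers have order at least
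$7^{d/2} = (2.645\ldots)^d$, and we know of no later improvement. He
conjectured that there is a constant $c>0$ such that
\[
   H(K) \leq (3-c)^d
\]
for all strictly convex bodies $K \subseteq \R^d$; see also
\cite[Conjecture 2]{Swa18}. Our main result is that no such constant exists.

\begin{thm}
   For every $d \geq 2$ there is a smooth, strictly convex,
   centrally-symmetric convex body $K \subseteq \R^d$ with
   \[
      H(K) \geq H'(K) \geq 3^{d-1}+2^{d-1}.
   \]
   Such bodies exist arbitrarily close to the cube $[-1,1]^d$.
\label{main}
\end{thm}

Thus the largest Hadwiger number of a strictly convex body in $\R^d$, and
the largest strict Hadwiger number of any convex body in $\R^d$, both lie
between $3^{d-1}$ and $3^d$. In Section \ref{sec:main} we derive Theorem
\ref{main} from a packing statement about a truncated bipyramid over a cube.
For $0<\theta<1/2$ put
\[
   B_\theta \deftobe \{(u,t) \in \R^{d-1} \times \R \st
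   \norm{u}_\infty + \theta |t| \leq 1, \ |t| \leq 1\}.
\]

\begin{thm}
   Let $d \geq 2$ and $m \geq 3$ be integers, and let $0<\theta<1/2$. Then
   $mB_\theta$ contains $m^{d-1}+(m-1)^{d-1}$ pairwise disjoint translates
   of $B_\theta$.
\label{pack}
\end{thm}

For $d=2$ the number in Theorem \ref{main} is $5$, which is the largest
strict Hadwiger number in the plane \cite{DLR92}. For $d=3$ it is $13$,
which Robins and Salowe \cite{RS95} obtained for the octahedron.

\smallskip
The cube's extremal configuration also appears in the treatment of Minkowski's $3^d$-theorem by Draisma,
McAllister and Nill \cite{DMN09}. They turn the lattice points $\alpha$ of
$K$ into a packing of $3K$ by the translates $K+2\alpha$, and they analyse
the extremal case through lattice points in the relative interiors of faces.
In Section \ref{sec:lift} we take the extremal packing in dimension $d-1$,
sort its lattice points by the faces that carry them, and lift the points in
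this order so that all contacts break. The device of moving points out of a
hyperplane by rapidly decreasing amounts is due to Gerencs\'er and Harangi
\cite{GH19}, who applied it to the $2^{d-1}$ vertices of a cube to construct
acute sets. The ordering by faces is what allows us to use all $3^{d-1}$
lattice points. In Section \ref{sec:uniform} we show that every base below
$3$ is reached even by bodies that are uniformly convex independently of the
dimension.

\section{Proof of Theorem \ref{main}}
\label{sec:main}

From now on all convex bodies $K$ satisfy $K=-K$, and $\norm{\cdot}_K$ is
the norm with unit ball $K$. Call a set $X \subseteq \R^d$
\emph{$K$-separated} if $\norm{x-y}_K \geq 1$ for all distinct $x,y \in X$,
and \emph{strictly $K$-separated} if all these inequalities are strict.

Since $K-K=2K$, the translates $K+2x$ and $K+2y$ are disjoint, touch, or
share an interior point according as $\norm{x-y}_K$ is greater than, equal
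to, or less than $1$. Moreover, for $r>0$ we have $K+2x \subseteq (2r+1)K$
if and only if $x \in rK$. This gives the classical packing bound, which is
used for lattice points in \cite[Section 3]{DMN09}.

\begin{prop}
   A $K$-separated subset $X$ of $rK$ has at most $(2r+1)^d$ elements. In
   particular, $H(K) \leq 3^d-1$.
\label{volume}
\end{prop}

\begin{proof}
   The translates $K+2x$ with $x \in X$ lie in $(2r+1)K$ and have disjoint
   interiors, so $\card{X} \Vol(K) \leq (2r+1)^d \Vol(K)$. If the translates
   $K+2v_1, \dotsc, K+2v_N$ touch $K$ and have disjoint interiors, apply
   this with $r=1$ to $X=\{0,v_1,\dotsc,v_N\}$.
\end{proof}

The next lemma, which is standard, relieves us of having to place points on
the boundary of $K$.

\begin{lem}
   The number $H'(K)$ is the largest size of a strictly $K$-separated subset
   of $K$.
\label{radial}
\end{lem}

\begin{proof}
   By the remarks above, $H'(K)$ is the largest size of a strictly
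   $K$-separated set of unit vectors. Let $X \subseteq K$ be strictly
   $K$-separated. We may assume $\card{X} \geq 2$, and then $0 \notin X$.
   Write two distinct points of $X$ as $x=\alpha v$ and $y=\beta w$, with
   unit vectors $v,w$ and $0<\beta \leq \alpha \leq 1$. From
   $x-y=(\alpha-\beta)v+\beta(v-w)$ we get
   \[
      1 < \norm{x-y}_K \leq 1-\beta+\beta\norm{v-w}_K.
   \]
   Hence $\norm{v-w}_K>1$. So normalizing the points of $X$ gives a strictly
   $K$-separated set of $\card{X}$ unit vectors.
\end{proof}

\begin{example}
   The cube $C=[-1,1]^d$ is a union of $2^d$ cubes of side $1$, and each of
   them contains at most one point of a strictly $C$-separated set. Hence
   $H'(C)=2^d$, although $H(C)=3^d-1$. By Theorem \ref{main}, arbitrarily
   small perturbations of $C$ increase $H'$ by an exponential factor.
\end{example}

Strict separation survives small changes of the body; this is also how
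Talata \cite{Tal05} arrives at strictly convex examples. For $B_\theta$ the
change can be made explicit. Let $f_1,\dotsc,f_{2d-1}$ be the linear forms
$t$ and $u_j \pm \theta t$, $j=1,\dotsc,d-1$. For $z=(u,t)$ we have
\begin{equation}
   \norm{z}_{B_\theta} = \max\{\norm{u}_\infty+\theta|t|,\ |t|\}
   = \max_i |f_i(z)|.
\label{norm}
\end{equation}
For an even integer $p \geq 2$ define
\[
   K_{\theta,p} \deftobe \Bigl\{ z \in \R^d \st
   \frac{1}{2d-1}\sum_{i=1}^{2d-1} f_i(z)^p \leq 1 \Bigr\}.
\]

\begin{lem}
   The set $K_{\theta,p}$ is a strictly convex body with real-analytic
   boundary, and
   \[
      B_\theta \subseteq K_{\theta,p} \subseteq (2d-1)^{1/p} B_\theta.
   \]
   Every finite strictly $B_\theta$-separated set is strictly
   $K_{\theta,p}$-separated for all sufficiently large $p$.
\label{round}
\end{lem}

\begin{proof}
   The map $(f_1,\dotsc,f_{2d-1})$ is injective. So $K_{\theta,p}$ is
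   linearly equivalent to a central section of the unit ball of
   $\ell_p^{2d-1}$, and is therefore strictly convex. Its boundary is the
   level set $\{F=1\}$ of a homogeneous polynomial $F$, and by Euler's
   identity the gradient of $F$ does not vanish there. The two inclusions
   follow from \eqref{norm}. The second one says that
   $\norm{z}_{K_{\theta,p}} \geq (2d-1)^{-1/p}\norm{z}_{B_\theta}$, and this
   implies the last statement.
\end{proof}

Granting Theorem \ref{pack}, we can now prove the main result.

\begin{proof}[Proof of Theorem \ref{main}]
   Theorem \ref{pack} with $m=3$ provides a strictly $B_\theta$-separated
   set $X \subseteq B_\theta$ with $3^{d-1}+2^{d-1}$ elements. By Lemma
   \ref{round}, for all large even $p$ this set lies in $K_{\theta,p}$ and
   is strictly $K_{\theta,p}$-separated. Lemma \ref{radial} gives
   $H'(K_{\theta,p}) \geq \card{X}$. Finally,
   \[
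      (1-\theta)[-1,1]^d \subseteq K_{\theta,p}
      \subseteq (2d-1)^{1/p}\,[-1,1]^d.
   \]
   So $K_{\theta,p}$ is as close to the cube as we wish if we choose first
   $\theta$ small and then $p$ large.
\end{proof}

Theorem \ref{main} also determines the order of growth in a problem of
F\"uredi and Loeb \cite[Problem 4.4]{FL94}. Let $\kappa'(d)$ be the largest
number of pairwise intersecting positive homothets of a centrally-symmetric
convex body in $\R^d$, none of which contains the centre of another.
Improving on \cite{NPS17} and \cite{Pol17}, Nasz\'odi and Swanepoel
\cite[Theorem 1]{NS18} proved that $\kappa'(d) \leq 2 \cdot 3^d$. Their
bound even allows centres on the boundaries of other members. In that
non-strict version the cube shows it to be sharp up to the factor $2$,
whereas for $\kappa'(d)$ Talata's example gives only the order $7^{d/2}$.

\begin{cor}
   Let $d \geq 2$ and $N=3^{d-1}+2^{d-1}$.
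   \begin{enumerate}
      \item We have $N \leq \kappa'(d) \leq 2 \cdot 3^d$.
      \item For some smooth and strictly convex norm on $\R^d$ there is a
      finite set whose minimum spanning tree is unique and has a vertex of
      degree $N$.
   \end{enumerate}
\end{cor}

\begin{proof}
   Take $K$ from Theorem \ref{main} and strictly $K$-separated unit vectors
   $v_1,\dotsc,v_N$. Each $K+v_i$ contains the origin and contains no $v_j$
   with $j \neq i$. This proves the lower bound in (1). In the set
   $\{0,v_1,\dotsc,v_N\}$ the $N$ edges at the origin have length $1$ and
   all other edges are longer. This proves (2).
\end{proof}

\section{A proof of Theorem \ref{pack} by lifting lattice points}
\label{sec:lift}

In this section we fix $d$, $m$ and $\theta$, and we write $\norm{\cdot}$
for the norm \eqref{norm}. Put $r \deftobe (m-1)/2 \geq 1$. Our task is to
find $m^{d-1}+(m-1)^{d-1}$ points of norm at most $r$ whose mutual distances
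exceed $1$.

We begin with the grid
\[
   G \deftobe \{-r,-r+1,\dotsc,r\}^{d-1},
\]
which has $M \deftobe m^{d-1}$ points. For $m=3$ it consists of the lattice
points of the cube $[-1,1]^{d-1}$. For $x \in G$ let $c(x)$ be the number of
indices $j$ with $|x_j|=r$. This is the codimension of the face of
$[-r,r]^{d-1}$ that contains $x$ in its relative interior. List the points
of $G$ as $x^1,\dotsc,x^M$ so that
\[
   c(x^1) \leq c(x^2) \leq \dotsb \leq c(x^M).
\]

A boundary point of the grid that is lifted to height $h$ has to retreat by
$\theta h$ in order to stay in $rB_\theta$, and this retreat can cancel the
distance gained by lifting. We will lift earlier points higher than later
ones. The following lemma finds, for each pair, a coordinate in which the
retreat of the higher point does no harm.

\begin{lem}
   For $a<b$ there is an index $j$ for which one of the following holds:
   \begin{enumerate}
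      \item $|x^a_j|<r$ and $x^a_j \neq x^b_j$;
      \item $|x^a_j|=r$ and $x^b_j=-x^a_j$.
   \end{enumerate}
\label{order}
\end{lem}

\begin{proof}
   Let $J \neq \emptyset$ be the set of indices at which $x^a$ and $x^b$
   differ. If no index satisfies (1), then $|x^a_j|=r$ for all $j \in J$.
   The two points agree outside $J$ and $c(x^b) \geq c(x^a)$, so also
   $|x^b_j|=r$ for all $j \in J$. Then every $j \in J$ satisfies (2).
\end{proof}

For $a=1,\dotsc,M$ put $h_a \deftobe 3^{-a}$ and $z^a \deftobe (u^a,h_a)$,
where
\[
   u^a_j \deftobe
   \begin{cases}
      x^a_j & \text{if } |x^a_j|<r,\\
      r-\theta h_a & \text{if } x^a_j=r,\\
      -r+\theta h_a & \text{if } x^a_j=-r.
   \end{cases}
\]

\begin{prop}
   We have $\norm{z^a} \leq r$ for all $a$, and
   $\norm{z^a-z^b} \geq 1+\theta h_b$ for all $a<b$.
\label{upper}
\end{prop}

\begin{proof}
   If $|x^a_j|<r$, then $|x^a_j| \leq r-1 < r-\theta h_a$. Hence
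   $\norm{u^a}_\infty+\theta h_a \leq r$. Since also $h_a \leq r$, the first
   claim follows.

   Now let $a<b$, so that $h_a \geq 3h_b$, and take $j$ from Lemma
   \ref{order}. By \eqref{norm},
   \[
      \norm{z^a-z^b} \geq |u^a_j-u^b_j|+\theta(h_a-h_b).
   \]
   We treat the two alternatives of the lemma in turn.
   \begin{enumerate}
      \item
      Here $u^a_j=x^a_j$, $|x^a_j-x^b_j| \geq 1$ and
      $|u^b_j-x^b_j| \leq \theta h_b$. Therefore
      \[
         \norm{z^a-z^b} \geq 1-\theta h_b+\theta(h_a-h_b)
         \geq 1+\theta h_b.
      \]

      \item
      Here $|u^a_j-u^b_j|=2r-\theta h_a-\theta h_b$. Since $r \geq 1$ and
      $3\theta h_b \leq 1$, we get
      \[
         \norm{z^a-z^b} \geq 2r-2\theta h_b \geq 1+\theta h_b.
      \]
   \end{enumerate}
   This proves the second claim.
\end{proof}

All heights $h_a$ are positive, which leaves room for a second layer.

\begin{proof}[Proof of Theorem \ref{pack}]
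   Put $\sigma \deftobe (r-\theta)/(r-\frac12)$. Since $\theta<1/2$, we have
   $\sigma>1$. Consider the $(m-1)^{d-1}$ points
   \[
      (\sigma y,-1), \qquad
      y \in \{-r+\tfrac12,\,-r+\tfrac32,\dotsc,r-\tfrac12\}^{d-1}.
   \]
   They have norm at most $r$, because
   $\norm{\sigma y}_\infty+\theta \leq r$ and $1 \leq r$. Their mutual
   distances are at least $\sigma$. The last coordinate shows that each of
   them has distance at least $1+h_a$ from $z^a$. By Proposition
   \ref{upper}, these points together with $z^1,\dotsc,z^M$ form a strictly
   $B_\theta$-separated set $X \subseteq rB_\theta$ with
   $m^{d-1}+(m-1)^{d-1}$ elements. The translates $B_\theta+2x$ with
   $x \in X$ are pairwise disjoint and lie in $(2r+1)B_\theta=mB_\theta$.
\end{proof}

\begin{example}
   For $d=2$, $m=3$ and $\theta=1/4$, the order $0,1,-1$ yields
   \[
      (0,\tfrac13), \quad (\tfrac{35}{36},\tfrac19), \quad
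      (-\tfrac{107}{108},\tfrac1{27}), \quad (\tfrac34,-1), \quad
      (-\tfrac34,-1).
   \]
   These are the five points on the right of Figure \ref{picture}.
\end{example}

\begin{remark}
   The case $m=5$ bears on the Besicovitch covering theorem. The constant
   studied by F\"uredi and Loeb \cite{FL94} is the largest size of a
   $K$-separated subset of $2K$ that contains the origin. It is at most
   $5^d$ by Proposition \ref{volume}. For $m=5$ and $x^a \neq 0$ we have
   $\norm{z^a} \geq 1+\theta h_a$, so these points $z^a$ and the origin form
   a strictly $B_\theta$-separated subset of $2B_\theta$. By Lemma
   \ref{round}, the constant is therefore at least $5^{d-1}$ for some smooth
   and strictly convex body.
\end{remark}

\section{A uniformly convex version of Theorem \ref{main}}
\label{sec:uniform}

The exponent $p$ in the proof of Theorem \ref{main} grows very quickly with
$d$, so the bodies constructed there are only barely strictly convex. To
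measure this, let
\[
   \delta(K) \deftobe \min \{ 1-\tfrac12\norm{x+y}_K \st
   x,y \in K, \ \norm{x-y}_K \geq 1 \}
\]
be the modulus of convexity of $K$ at $1$. It is positive whenever $K$ is
strictly convex. A lower bound on $\delta(K)$ that does not depend on $d$
does give an estimate of the kind Talata predicted. This is an easy variant
of Proposition \ref{volume}; for related volume arguments in uniformly
convex spaces see \cite{ABV98}.

\begin{prop}
   Every centrally-symmetric convex body $K \subseteq \R^d$ satisfies
   $H(K) \leq 2\,(3-2\delta(K))^d$.
\label{modulus}
\end{prop}

\begin{proof}
   Let $v_1,\dotsc,v_N$ be $K$-separated unit vectors. Choose linear forms
   $g_i$ with $g_i(v_i)=1$ and $|g_i| \leq 1$ on $K$. The set
   $K_i \deftobe \{y \in K \st g_i(y) \leq 0\}$ has half the volume of $K$.
   For $y \in K_i$ we have $\norm{v_i-y}_K \geq g_i(v_i-y) \geq 1$, and so
   \[
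      \norm{y+2v_i}_K \leq \norm{y+v_i}_K+1 \leq 3-2\delta(K).
   \]
   Thus the $N$ sets $K_i+2v_i$ lie in $(3-2\delta(K))K$. They have disjoint
   interiors, and the claim follows by comparing volumes.
\end{proof}

For $2 \leq p<\infty$, Clarkson's inequality \cite{Cla36} states that
\[
   \norm{\tfrac12(x+y)}_p^p+\norm{\tfrac12(x-y)}_p^p
   \leq \tfrac12\bigl(\norm{x}_p^p+\norm{y}_p^p\bigr).
\]
So every central section $K$ of an $\ell_p$-ball has
$\delta(K) \geq 1-(1-2^{-p})^{1/p}$, whatever its dimension. For fixed $p$,
the Hadwiger numbers of such sections therefore grow with a base smaller
than $3$. We now show that this base tends to $3$ as $p \to \infty$. For
comparison, Robins and Salowe \cite{RS95} proved a lower bound for the
$\ell_p$-balls themselves whose base tends to $2$.

\begin{thm}
   For every $0<\epsilon<2$ there are $p_0$ and $d_0$ with the following
   property. For all $p \geq p_0$ and $d \geq d_0$, some $d$-dimensional
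   central section $K$ of the unit ball of $\ell_p^{2d}$ satisfies
   $H'(K) \geq (3-\epsilon)^d$.
\end{thm}

\begin{proof}
   Fix $k \geq 2$ so large that $q \deftobe 3^{k-1}>(3-\epsilon)^k$. Let $B$
   be the body $B_{1/4}$ in $\R^k$, with the linear forms
   $f_1,\dotsc,f_{2k-1}$ from \eqref{norm}. By Theorem \ref{pack} there are
   a number $s>1$ and a set $X \subseteq B$ of $q$ points whose mutual
   distances in $\norm{\cdot}_B$ are at least $s$. For $0<\eta<1/2$ put
   $\gamma \deftobe \eta^{-\eta}(1-\eta)^{-(1-\eta)}$. Since $\gamma \to 1$
   as $\eta \to 0$, we can fix $\eta$ so that
   \[
      Q \deftobe q^{1-\eta}/\gamma > (3-\epsilon)^k.
   \]
   Then choose $p_0 \geq 2$ with $\eta s^{p_0}>2k-1$, and let $p \geq p_0$.

   Write $d=nk+e$ with $n \geq 1$ and $0 \leq e<k$. Following Gilbert
   \cite{Gil52}, let $W$ be a maximal subset of $X^n$ in which any two words
   differ in more than $\eta n$ positions. The number of words that differ
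   from a given one in at most $\eta n$ positions is at most
   \[
      \sum_{i \leq \eta n} \binom{n}{i} q^i \leq \gamma^n q^{\eta n},
   \]
   by the usual entropy bound for binomial sums. Maximality gives
   $\card{W} \geq Q^n \geq Q^{d/k-1}$. Since $Q^{1/k}>3-\epsilon$, this is
   at least $(3-\epsilon)^d$ for all $d$ beyond some $d_0$ that does not
   depend on $p$.

   On $\R^d=(\R^k)^n \times \R^e$ define a norm with unit ball $K$ by
   \[
      \norm{(y_1,\dotsc,y_n,w)}_K^p \deftobe
      \frac{1}{n(2k-1)} \sum_{l=1}^n \sum_{i=1}^{2k-1} |f_i(y_l)|^p
      + \sum_{j=1}^e |w_j|^p.
   \]
   This involves $n(2k-1)+e \leq 2d$ linear forms, so $K$ is linearly
   equivalent to a central section of the unit ball of $\ell_p^{2d}$. Since
   $X \subseteq B$, the set $W \times \{0\}$ lies in $K$. By \eqref{norm},
   the $p$-th power of the distance between two of its points is at least
   $\eta s^p/(2k-1)>1$. Lemma \ref{radial} now gives $H'(K) \geq \card{W}$,
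   and $H'$ is invariant under linear isomorphisms.
\end{proof}

\begin{remark}
   Theorem \ref{main} determines the largest Hadwiger number of a strictly
   convex body in $\R^d$ up to a factor of $3$. We have not determined the
   constant in front of $3^d$, and we do not know whether the value $1/3$
   can be improved for large $d$.
\end{remark}

\end{document}
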